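\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lloc}{L^1_{loc}(\calD)}

\begin{document}

\title{A short proof of the characterization of second order random fields under linear distributional PDE constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a measurable second order random field on an open subset of $\R^d$, with covariance function $k$ and locally integrable mean and standard deviation. Let $L$ be a linear differential operator that annihilates the mean. Henderson, Noble and Roustant proved that almost every sample path of $U$ solves $L(u)=0$ in the sense of distributions if and only if every function $k(x,\cdot)$ does. We give a short and elementary proof under the same assumptions. The Gram--Schmidt process shows that almost every sample path is a limit in $L^1_{loc}$ of finite linear combinations of the functions $k(x,\cdot)$, up to the mean, and a limit of solutions is a solution. No topology or separability property of the space of test functions is needed, and the exceptional null set does not depend on $L$.
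\end{abstract}

\noindent\emph{Key words.} Distributional solutions, Kriging, Orthogonal expansions, Second order random fields.

\section{Introduction}

A random field that models a physical quantity should have sample paths that obey the relevant physical law. We consider laws given by a homogeneous linear partial differential equation (PDE) on an open set $\calD\subset\R^d$,
\begin{equation}\label{eq:pde}
L(u):=\sum_{|\alpha|\leq n}a_\alpha(x)\partial^\alpha u=0.
\end{equation}
Transport and wave equations have nondifferentiable solutions of practical interest, so we read \eqref{eq:pde} in the sense of distributions throughout.

A model is usually specified by its covariance function $k$, and one would like to check \eqref{eq:pde} on $k$ alone. Henderson, Noble and Roustant (\cite{hnr}, Proposition 3.5) showed that this is possible. For a centered measurable second order random field $U$ with locally integrable standard deviation,
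\begin{equation}\label{eq:equiv}
\PP(L(U)=0)=1\iff \forall x\in\calD,\ \ L(k(x,\cdot))=0.
\end{equation}
The implication from left to right is one application of Fubini's theorem. The substance of \eqref{eq:equiv} is the converse, and this is the part that we simplify.

\subsection*{Related literature}
Ginsbourger, Roustant and Durrande \cite{grd} obtained equivalences of the form \eqref{eq:equiv} for operators whose values are pointwise defined functions. The distributional statement appears in the preprint \cite{hnr21} and then in \cite{hnr}, and we know of no proof other than that of these authors. They first compute the variance of $L(U)$ tested against a fixed $\varphi\in C_c^\infty(\calD)$ and find that it vanishes. This leaves one null set for each $\varphi$. To reduce to countably many, they equip $C_c^\infty(\calD)$ with its inductive limit topology, check that $L(U_\omega)$ is continuous for it, and prove that this space is sequentially separable (\cite{hnr}, Lemma 3.6). The last step uses the Montel property of $C^\infty(\calD)$ and Dieudonn\'e's theorem that metrizable Montel spaces are separable. Separability of $C_c^\infty(\calD)$ plays a similar role in \cite{henderson}.

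The tools used below are classical. The expansion of a second order field in an orthonormal basis of its closed linear span goes back to Karhunen and Lo\`eve; see the introduction of \cite{steinwart}. The basis that we choose corresponds to the Newton basis of kernel interpolation \cite{ms}. That this span is separable for a measurable field is known from Cambanis \cite{cambanis}, and we include a proof. Two uses of expansions are close to ours. In \cite{grd13}, Section 3.2, bounded operators are applied term by term to the Karhunen--Lo\`eve series of a Gaussian field with continuous covariance on a compact set. In \cite{steinwart}, spectral theory yields an expansion of almost every sample path in $L^2(\nu)$ when the variance is $\nu$-integrable. Finally, the principle that sample paths lie in a closure of the span of the functions $k(x,\cdot)$ is familiar from the support theorems for Gaussian measures \cite{kn}.

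\subsection*{Contribution and organisation of the paper}
We approximate the sample paths instead of the test functions. If the basis is obtained by orthonormalizing \emph{values} of the field, then every sample path of every partial sum of the expansion is a \emph{finite} linear combination of functions $k(x,\cdot)$. It therefore solves \eqref{eq:pde} by linearity alone. Local integrability of the standard deviation is exactly the domination needed to pass to the limit.

This removes the variance computation, the null sets indexed by test functions, and all the theory of topological vector spaces. In their place we use orthogonal projection, dominated convergence and a short lemma on product $\sigma$-algebras. None of the results cited above is assumed.

Section \ref{sec:background} fixes the definitions. Section \ref{sec:main} contains the statement, its proof and an interpretation in terms of Kriging. Section \ref{sec:conclusion} concludes.

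\section{Background}\label{sec:background}

\subsection{Random fields}
We use the conventions of \cite{hnr}. The probability space $(\Omega,\calA,\PP)$ is complete. A real random field $U=(U(x))_{x\in\calD}$ has sample paths $U_\omega:x\mapsto U(x)(\omega)$. It is \emph{measurable} if $(\omega,x)\mapsto U_\omega(x)$ is measurable for the product $\sigma$-algebra $\calA\otimes\calB(\calD)$, and \emph{second order} if each $U(x)$ belongs to $L^2(\PP)$. For such a field we write
\[
m(x)=\E[U(x)],\qquad k_x(y)=k(x,y)=\operatorname{Cov}(U(x),U(y)),\qquad \sigma(x)=k(x,x)^{1/2}.
\]
The functions $m$, $k_x$ and $\sigma$ are Borel, by Tonelli's theorem applied to positive and negative parts. The norm of $L^2(\PP)$ is denoted by $\|\cdot\|_2$.

\subsection{Distributional solutions of PDEs}
Fix compact sets $K_1,K_2,\ldots\subset\calD$ such that every compact subset of $\calD$ lies in one of them, and write $\langle f,g\rangle=\int_\calD f(y)g(y)\,dy$. If $a_\alpha\in C^{|\alpha|}(\calD)$ for all $|\alpha|\leq n$ and $\varphi\in C_c^\infty(\calD)$, the function
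\[
L^*\varphi=\sum_{|\alpha|\leq n}(-1)^{|\alpha|}\partial^\alpha(a_\alpha\varphi)
\]
is continuous and vanishes outside the support of $\varphi$. In particular it is bounded.

\begin{definition}[Distributional solutions]
A function $u\in\Lloc$ satisfies $L(u)=0$ in the sense of distributions if $\langle u,L^*\varphi\rangle=0$ for every $\varphi\in C_c^\infty(\calD)$. We then call $u$ a \emph{solution}. The solutions form a vector space.
\end{definition}

\section{Random fields under linear differential constraints}\label{sec:main}

\subsection{The characterization and its proof}

\begin{proposition}[\cite{hnr}, Proposition 3.5]\label{prop:main}
Consider an operator $L$ as in \eqref{eq:pde} on an open set $\calD\subset\R^d$, with $a_\alpha\in C^{|\alpha|}(\calD)$, and a measurable second order random field $U$ on $\calD$ such that $m,\sigma\in\Lloc$.
\begin{enumerate}[label=\arabic*)]
\item Almost every sample path of $U$, and every function $k_x$, belongs to $\Lloc$.
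\item If $L(m)=0$ in the sense of distributions, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item almost surely, $L(U)=0$ in the sense of distributions;
\item for every $x\in\calD$, $L(k_x)=0$ in the sense of distributions.
\end{enumerate}
\end{enumerate}
\end{proposition}

In $(i)$, a single event of probability one must serve for all test functions. To run the Gram--Schmidt process we need the following known fact \cite{cambanis}. When the field is mean square continuous, the points with rational coordinates will do.

\begin{lemma}\label{lemma:points}
For any measurable second order random field $V$, there are points $x_1,x_2,\ldots$ of $\calD$ such that the $V(x_j)$ are dense in $\{V(x):x\in\calD\}$ for the norm $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
Each set of $\calA\otimes\calB(\calD)$ lies in the $\sigma$-algebra generated by countably many measurable rectangles, because the sets with this property form a $\sigma$-algebra containing the rectangles. Let $A_l\times B_l$, $l\geq1$, be rectangles that serve for all the sets $\{V>q\}$, $q\in\mathbb{Q}$. Taking sections, every $V(x)$ is measurable for the $\sigma$-algebra $\calG$ generated by the $A_l$. The indicators of the countably many finite intersections of the $A_l$, $\Omega$ included, span a dense subspace of $L^2(\Omega,\calG,\PP)$, since by the $\pi$-$\lambda$ theorem their closed span contains $\mathbf{1}_A$ for all $A\in\calG$. So this metric space is separable, and so is its subset $\{V(x):x\in\calD\}$.
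\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Set $V=U-m$. Point 1) and the implication $(i)\Rightarrow(ii)$ are obtained as in \cite{hnr}.

1) The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\E|V(y)|\leq\sigma(y),\qquad |k_x(y)|\leq\E|V(x)V(y)|\leq\sigma(x)\sigma(y).
\end{equation}
Hence $k_x\in\Lloc$, and $\E\int_{K_i}|V|\leq\int_{K_i}\sigma<\infty$ for every $i$. Almost surely, $V_\omega$ and $U_\omega=m+V_\omega$ are thus integrable on all the $K_i$.

2) As $m$ is a solution, $(i)$ says that almost every $V_\omega$ is a solution.

\underline{$(i)\Rightarrow(ii)$}: For $x\in\calD$ and $\varphi\in C_c^\infty(\calD)$, Fubini's theorem applies by \eqref{eq:cs} and yields
$\langle k_x,L^*\varphi\rangle=\E[V(x)\langle V,L^*\varphi\rangle]=0$.

\underline{$(ii)\Rightarrow(i)$}: Apply the Gram--Schmidt process to the sequence $(V(x_j))$ of Lemma \ref{lemma:points}, skipping each term that depends linearly on the previous ones. This gives an at most countable orthonormal family $\xi_1,\xi_2,\ldots$ whose closed span contains every $V(y)$. Define
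\[
e_j(y)=\E[\xi_jV(y)],\qquad V^N(y)=\sum_{j\leq N}\xi_j\,e_j(y),
\]
where the sum runs over the existing indices. Each $\xi_j$ is a finite sum $\sum_l c_{jl}V(x_l)$, so that $e_j=\sum_l c_{jl}k_{x_l}$. Thus $V^N$ is a measurable field and, by $(ii)$, \emph{all its sample paths are solutions}.

Since $V^N(y)$ is a partial sum of the orthonormal expansion of $V(y)$, the error $\sigma_N(y)=\|V(y)-V^N(y)\|_2$ is at most $\sigma(y)$ and tends to $0$. By Tonelli's theorem, the Cauchy--Schwarz inequality and dominated convergence,
\begin{equation}\label{eq:approx}
\E\Big[\inf_N\int_{K_i}|V-V^N|\Big]\leq\inf_N\int_{K_i}\sigma_N=0\qquad\text{for every }i.
\end{equation}
So there is an event $\Omega_0$ of probability one on which the infimum on the left vanishes for every $i$. Let $\omega\in\Omega_0$; then $V_\omega\in\Lloc$. Any $\varphi\in C_c^\infty(\calD)$ is supported in some $K_i$, and for all $N$,
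\begin{equation}\label{eq:limit}
|\langle V_\omega,L^*\varphi\rangle|=|\langle V_\omega-V^N_\omega,L^*\varphi\rangle|\leq\|L^*\varphi\|_\infty\int_{K_i}|V_\omega-V^N_\omega|.
\end{equation}
Taking the infimum over $N$ shows that $V_\omega$ is a solution.
\end{proof}

\begin{remark}[One null set for all constraints]\label{rk:universal}
The operator $L$ plays no part in the choice of the points $x_j$ or in \eqref{eq:approx}. Assuming only that $m,\sigma\in\Lloc$, we have built one event $\Omega_0$ of probability one with the following property. If $\psi$ is bounded, measurable and compactly supported in $\calD$, and $\langle k_{x_j},\psi\rangle=0$ for all $j$, then
\[
\forall\omega\in\Omega_0,\qquad\langle U_\omega,\psi\rangle=\langle m,\psi\rangle.
\]
This is \eqref{eq:limit} with $\psi$ in place of $L^*\varphi$. In particular, $(ii)$ need only be checked at the points $x_j$, and the same $\Omega_0$ serves for any family of operators, countable or not.
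\end{remark}

\begin{remark}[The variance argument]
The argument of \cite{hnr} can itself be shortened by a standard device. Under $(ii)$, Fubini's theorem gives $\E[\langle V,\psi\rangle^2]=\int\psi(x)\langle k_x,\psi\rangle\,dx=0$ for $\psi=L^*\varphi$. The functions $L^*\varphi$ with $\varphi$ supported in $K_i$ lie in the separable space $C(K_i)$, so countably many of them are uniformly dense among them, and it suffices to discard the corresponding null sets. This also avoids Montel spaces. Unlike the proof above, it still treats the test functions one at a time, and it does not exhibit the solutions that approximate the sample paths.
\end{remark}

\subsection{Interpretation in terms of Kriging}
Suppose that the Gram--Schmidt process retains at least $N$ points, and let $X$ be the vector of the first $N$ of them. The covariance matrix $k(X,X)$ of the vector $V(X)$ is invertible, and $V^N(y)$ is the orthogonal projection of $V(y)$ on the span of the entries of $V(X)$. Hence
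\[
m(y)+V^N(y)=m(y)+k(X,y)^Tk(X,X)^{-1}\big(U(X)-m(X)\big).
\]
This is the Kriging mean built from observations of $U$ at $X$, and $\sigma_N$ is the Kriging standard deviation. It is noted in \cite{hnr} that Kriging means solve the PDE as soon as $m$ and the $k_x$ do. By \eqref{eq:approx}, almost every sample path is approximated in each $L^1(K_i)$ by its own Kriging means. The implication $(ii)\Rightarrow(i)$ is therefore the limiting case of that observation.

\section{Conclusion and perspectives}\label{sec:conclusion}
We have derived Proposition \ref{prop:main}, in its full generality, from the Gram--Schmidt process and basic integration theory. The key estimate \eqref{eq:approx} concerns the random field alone. The PDE enters only through linearity and the stability of solutions under limits in $\Lloc$. The same scheme could be tried for constraints that are stable only in a stronger norm, such as boundary conditions in the sense of traces. It would then require a counterpart of \eqref{eq:approx} in that norm, under further assumptions on $k$.

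\end{document}
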